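# Hochschild cohomology of differential operators tangent to a hyperplane arrangement of arbitrary rank

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k$ be a field of characteristic zero and $\mathcal A$ a central hyperplane arrangement in $V=k^n$. Put $S=k[V]$ and $Q=\prod_{H\in\mathcal A}\alpha_H$, where $H=\ker\alpha_H$. Let
$$L=\operatorname{Der}\mathcal A=\{\theta\in\operatorname{Der}S:\theta(Q)\in QS\}.$$
Let $U=\operatorname{Diff}\mathcal A$ be the algebra of differential operators on $S$ preserving every ideal $Q^jS$. Write $h_{\mathcal A}(t)=\sum_i\dim HH^i(U)\,t^i$, and let $OS^\bullet$ be the Orlik–Solomon algebra. *Degree* refers to the grading $\deg x_i=1$, $\deg\partial_{x_i}=-1$. For a flat $Y$, let $\mathcal A_Y$ be the set of hyperplanes containing $Y$.

### Previous results

* For $l\ge5$ lines in the plane, Kordon and Suárez-Álvarez [KS] proved $h=1+lt+(2l-1)t^2+lt^3$. They found a basis of $HH^1$, showed that it generates $OS^\bullet$, and stated the expectation that most of their results hold for free arrangements of any rank.
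* For three lines, Kordon and Lambre [KL1] proved that $h=1+3t+6t^2+4t^3$ and that $HH^1$ is abelian. They stated the answer for four lines without proof.
* In [KL2] they computed the centre when $L$ has a triangular basis, and $HH^1$ for the rank three arrangements $xyz(x^r-y^r)(y^r-z^r)(z^r-x^r)$.
* Kosmeijer and Posthuma [KP] express the Hochschild cohomology of a Lie–Rinehart enveloping algebra through Poisson cohomology. We derive the case we need from Kontsevich's formality theorem.

For irreducible arrangements of rank at least three, I know of no earlier computation of $HH^2$ and no finiteness theorem for $HH^\bullet$.

### New results

**Theorem A.** *For every central arrangement, free or not, $HH^0(U)=k$. The Lie algebra $HH^1(U)$ is abelian, with a basis given by derivations $\delta_H$, $H\in\mathcal A$, satisfying $\delta_H(S)=0$ and $\delta_H(\theta)=\theta(\alpha_H)/\alpha_H$ for $\theta\in L$. If $\mathcal A$ is free, the subalgebra generated by $HH^1(U)$ is isomorphic to $OS^\bullet$.*

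**Theorem B.** *Let $\mathcal A$ be free, with $c$ nonempty irreducible factors. Then $HH^\bullet(U)$ is finite-dimensional, and $h_{\mathcal A}$ is the product of the series of the factors. It has degree exactly $2\operatorname{rk}\mathcal A-c$ and vanishes to order exactly $c$ at $t=-1$.*

*Suppose $\mathcal A$ is irreducible and essential, with exponents $1,d_2,\dots,d_n$. Let $B$ be the graded Poisson algebra $\operatorname{Sym}_S\{\theta\in L:\theta(Q)=0\}$. Then:*

1. *$HH^\bullet(U)$ is isomorphic to the cohomology of the finite-dimensional complex of degree zero polyvector fields on $B$.*
2. *$HH^{2n-1}(U)\cong(B/\{B,B\})_{|\mathcal A|}\neq0$.*
3. *$h_{\mathcal A}=(1+t)g(t)$, where $g$ has nonnegative coefficients and*
$$g(-1)=n+\#\{i\ge2:\ d_i-1\text{ divides }|\mathcal A|\}.$$

For $l\geq 3$ lines, these two theorems give $g=1+(l-1)t+g_2t^2$, where $g_2=l+1$ if $l-2$ divides $l$ and $g_2=l$ otherwise. This recovers all the rank two series and explains why $l=3,4$ are exceptional.

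The next theorem needs some notation. Call a rank two flat $Y$ *multiple* if $l_Y=|\mathcal A_Y|\ge3$, and put $m_Y=l_Y-2$. Fix coordinates $x,y$ on $V/Y$, let $Q_Y\in k[x,y]$ define $\mathcal A_Y$, and set
$$\theta_Y=(\partial_yQ_Y)\partial_x-(\partial_xQ_Y)\partial_y,\qquad M_Y=\frac{k[x,y]}{(\partial_xQ_Y,\partial_yQ_Y)},\qquad R_q(Y)=\big((M_Y)_{qm_Y-2}\big)^*.$$
We view elements of $R_q(Y)$ as functionals on $k[[x,y]]$. The algebra $M_Y$ is Gorenstein with Hilbert series $(1+t+\dots+t^{m_Y})^2$, so $\dim R_q(Y)$ is as follows.

| | $q=1$ | $q=2$ | $q=3$ | $q=4$ | $q\ge5$ |
|---|---|---|---|---|---|
| $l_Y=3$ | 0 | 1 | 2 | 1 | 0 |
| $l_Y=4$ | 1 | 3 | 1 | 0 | 0 |
| $l_Y\ge5$ | $l_Y-3$ | 3 | 0 | 0 | 0 |

For each rank three flat $Z$, regard $\mathcal A_Z$ as an arrangement in $V/Z$ and fix a volume form there. A *test form* for $Z$ is a $k[V/Z]$-linear map
$$\omega:\operatorname{Sym}^q\operatorname{Der}\mathcal A_Z\to k[V/Z]$$
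of degree $-3$. For a multiple flat $Y\supset Z$, complete $x,y$ to coordinates $x,y,z$ of volume one. Let $\omega_Y\in k[[x,y]]$ be the Taylor series of the rational function $\omega(\theta_Y^q)|_{z=1}$. Define
$$W_q(\mathcal A)=\Big\{(\beta_Y)\in\bigoplus_YR_q(Y):\ \sum_{Y\supset Z}\beta_Y(\omega_Y)=0\text{ for all }Z\text{ and }\omega\Big\}.$$
Finally, let $T^1(\mathcal A)$ be the space of first-order deformations of the hyperplanes in which the members of each $\mathcal A_Y$, $\operatorname{rk}Y=2$, retain a common subspace of codimension two, modulo $\mathfrak{gl}(V)$.

**Theorem C.** *For every free arrangement, $W_1(\mathcal A)\cong T^1(\mathcal A)$ and*
$$HH^2(U)\cong OS^2\oplus T^1(\mathcal A)\oplus W_2(\mathcal A)\oplus W_3(\mathcal A)\oplus W_4(\mathcal A).$$

**Theorem D.**

1. *Let $\mathcal A$ be an irreducible Coxeter arrangement of rank at least three, or a monomial arrangement $x_1\cdots x_n\prod_{i<j}(x_i^r-x_j^r)$ with $n\ge3$, with hyperplanes defined over $k$. Then $HH^2(U)\cong OS^2$, and it is spanned by the products $\delta_H\smile\delta_{H'}$.*
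2. *Let $\mathcal A$ be the arrangement of a chordal graph. Let $\tau_i$ count the triangles that lie in no $K_4$ and have exactly $i$ edges belonging to other triangles. Then*
$$\dim HH^2(U)=\dim OS^2+4\tau_0+2\tau_1+\tau_2+\tau_3.$$
3. *For the braid arrangement on four strands,*
$$h_{\mathcal A}(t)=1+6t+11t^2+23t^3+37t^4+20t^5.$$

The isomorphisms in Theorems B and C are isomorphisms of vector spaces. In the remaining cohomological degrees, Theorem B gives a finite complex but not a closed formula.

### Standard facts used

**(F1)** If $\mathcal A$ is free, $U$ is the enveloping algebra of the Lie–Rinehart algebra $(S,L)$, and $\operatorname{gr}U=\operatorname{Sym}_SL$ ([CM], [R]; see [KL2, §1]).

**(F2)** A free arrangement is a product of an empty arrangement and irreducible essential free arrangements. The exponents of an irreducible essential one satisfy $1=d_1<d_2\le\dots\le d_n$ and $\sum d_i=|\mathcal A|$. Localizations $\mathcal A_Z$ of a free arrangement are free. Elements $\theta_1,\dots,\theta_n\in L$ form a basis exactly when their determinant lies in $k^\times Q$ (Saito's criterion). See [OT, Ch. 4].

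**(F3)** The algebraic de Rham cohomology of $\{Q\ne0\}$ is $OS^\bullet$. It is generated by the forms $d\alpha_H/\alpha_H$, which give a basis in degree one ([OT, Ch. 5] and Grothendieck's comparison theorem). If $\mathcal A$ is free, the subcomplex $\operatorname{Hom}_S(\Lambda^\bullet L,S)$ of logarithmic forms has the same cohomology [WY].

**(F4)** The Cousin complex of a Cohen–Macaulay module is a resolution [H, Ch. IV]. For a free $S$-module $F$, its $i$-th term is $\bigoplus_{\operatorname{codim}\xi=i}H^i_\xi(F)$. This complex is functorial for maps of sheaves of abelian groups, in particular for differential operators.

## 2. Proof of Theorem A

Let $\mathcal O=S[1/Q]$ and let $\mathcal D$ be its ring of differential operators. Fix $H\in\mathcal A$ and coordinates $x=\alpha_H,y_2,\dots,y_n$. Each $u\in\mathcal D$ is uniquely a sum
$$u=\sum f_{i\gamma}(x\partial_x)^i\partial_y^\gamma,\qquad f_{i\gamma}\in\mathcal O.$$
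Let $\nu_H$ be the order of vanishing along $H$, and put $\nu_H(u)=\min\nu_H(f_{i\gamma})$. Then $U_H=\{u:\nu_H(u)\ge0\}$ is the subring generated by $x\partial_x$, the $\partial_{y_j}$, and the functions without a pole along $H$.

**Lemma 1.** $U=\bigcap_HU_H$.

*Proof.* Elements of $U_H$ do not decrease $\nu_H$ on functions. So elements of the intersection preserve $Q^jS$ for all $j\geq0$.

Conversely, suppose $\mu=\nu_H(u)<0$. For $f\in k[y]$,
$$\big(x^{-\mu-j}u(Q^jf)\big)\big|_H=D_j\big((Q/x)^j|_H\,f\big),\qquad D_j=\sum (x^{-\mu}f_{i\gamma})|_H\;j^i\,\partial_y^\gamma .$$
For large $j$ we have $D_j\ne0$, so the right side is nonzero for some $f$. Then $u(Q^jf)\notin Q^jS$. ∎

Conjugation by $Q$ preserves each $U_H$, so $Q$ is normal in $U$. By Lemma 1, $\mathcal D$ is the Ore localization $U[1/Q]$. Hence the centre of $U$ lies in that of $\mathcal D$, which is $k$, and derivations of $U$ extend to $\mathcal D$.

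Since $d\alpha_H/\alpha_H$ is closed, the formulas for $\delta_H$ define a derivation of $\mathcal D$. It maps the generators of each $U_{H'}$ into $U_{H'}$, so it preserves $U$. Any composite $\delta_H\delta_{H'}$ kills functions and vector fields, so these derivations commute.

**Spanning.** Let $\delta$ be a derivation of $U$, extended to $\mathcal D$. On normally ordered symbols, $[-,x_j]$ is differentiation with respect to the symbol of $\partial_{x_j}$. We have $[\delta x_i,x_j]=[\delta x_j,x_i]$. By the polynomial Poincaré lemma, we can subtract an inner derivation of $\mathcal D$ to obtain a derivation killing $\mathcal O$. Such a derivation sends $\partial_{x_i}$ to a function $f_i$, with $\sum f_i\,dx_i$ closed. By (F3),
$$\delta=\sum_Hc_H\delta_H+\operatorname{ad}u\qquad\text{with }c_H\in k,\ u\in\mathcal D.$$

We claim that $u\in U$. The derivation $\operatorname{ad}u$ preserves $U$. Fix $H$ as above. Both $Q/x$ and $Q\partial_x$ lie in $U$, and $(Q/x)^{-1}\in U_H$. The Leibniz rule therefore gives $[x\partial_x,u]\in U_H$. But
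$$[x\partial_x,u]=\sum(x\partial_xf_{i\gamma})(x\partial_x)^i\partial_y^\gamma,$$
and $\nu_H(x\partial_xf)=\nu_H(f)$ whenever $\nu_H(f)<0$. Thus $u\in U_H$ for every $H$, proving the claim.

**Independence.** If $\sum c_H\delta_H=\operatorname{ad}u$, then $u$ commutes with $S$ and is a function. So $\sum c_H\,d\alpha_H/\alpha_H$ is exact, and all $c_H$ vanish.

**Products.** Let $\mathcal A$ be free. The functor $U\otimes_S-$ from modules to bimodules is exact and sends $S$ to $U$. Its right adjoint is $\operatorname{Hom}_{S^e}(S,-)$, with derived functors $H^\bullet(S,-)$ [KL1, Props. 2.1 and 3.1]. The same holds for $(\mathcal O,\mathcal D)$. Since the functor commutes with inverting $Q$, we get a commutative square of algebras
$$\begin{array}{ccc}\operatorname{Ext}^\bullet_U(S,S)&\longrightarrow&HH^\bullet(U)\\ \downarrow&&\downarrow\\ \operatorname{Ext}^\bullet_{\mathcal D}(\mathcal O,\mathcal O)&\longrightarrow&HH^\bullet(\mathcal D).\end{array}$$
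By (F3), the left arrow is an isomorphism between copies of $OS^\bullet$. The Koszul resolution and the Poincaré lemma give $H^\bullet(\mathcal O,\mathcal D)=\mathcal O$, in degree zero. By adjunction the bottom arrow is an isomorphism. So $OS^\bullet$ embeds in $HH^\bullet(U)$. It is generated by $OS^1$, which equals $HH^1(U)$ by dimension. ∎

## 3. Passing to Poisson cohomology

From now on $\mathcal A$ is free. Let $P=\operatorname{Sym}_SL=k[x_1,\dots,x_n,\theta_1,\dots,\theta_n]$, where the $\theta_i$ form a basis of $L$. Its Poisson bracket is given by
$$\{S,S\}=0,\qquad\{\theta,f\}=\theta(f),\qquad\{\theta,\theta'\}=[\theta,\theta'].$$
Let $\pi$ be the Poisson bivector and $\mathfrak X(P)$ the complex of polyvector fields, with differential $d=[\pi,-]$. For a coordinate $\xi$ of $P$, write $\hat\xi=\partial/\partial\xi\in\mathfrak X^1(P)$. We call the symmetric-power grading of $P$ the *order*.

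**Proposition 2** (compare [KP]). $HH^\bullet(U)\cong H^\bullet(\mathfrak X(P))$.

*Proof.* Since $U^e$ is noetherian, both sides commute with field extension. The arrangement is defined over a finitely generated field, so we may assume $k=\mathbb C$.

Kontsevich's formality morphism [K] provides two things. The first is an associative product
$$f\star g=fg+\tfrac12\{f,g\}+B_2(f,g)+\cdots,\qquad B_2\text{ symmetric}.$$
The second is a chain map $T=T_0+T_1+\cdots$ from $(\mathfrak X(P),d)$ to the Hochschild complex of $\star$, where $T_0$ is the Hochschild–Kostant–Rosenberg (HKR) map, up to normalization.

The terms $B_j$ and $T_j$ are universal polydifferential expressions of degree $j$ in $\pi$, equivariant under linear changes of coordinates. Since $\pi$ lowers order by one, they lower order by $j$. So both series are finite on polynomial arguments.

For $f,g\in S$ and $\theta,\theta'\in L$ we obtain
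$$f\star g=fg,\quad f\star\theta=f\theta-\tfrac12\theta(f),\quad[\theta,f]_\star=\theta(f),\quad[\theta,\theta']_\star=[\theta,\theta'].$$
Hence $f\mapsto f$, $\theta\mapsto\theta-\frac12\operatorname{div}\theta$ defines a filtered homomorphism $U\to(P,\star)$. It is an isomorphism by (F1).

The map $T$ takes values in the complex $C_b$ of cochains that raise order by a bounded amount. The order filtrations on $\mathfrak X(P)$ and $C_b$ are exhaustive and complete, and $\operatorname{gr}T$ is the HKR quasi-isomorphism. So $T:\mathfrak X(P)\to C_b$ is a quasi-isomorphism.

Finally, the Koszul bimodule resolution of $P$ lifts to a filtered free resolution of $U$ of finite type. This is filtered homotopy equivalent to the bar resolution, and every bimodule map from one of its terms to $U$ is bounded. Hence $C_b$ computes $HH^\bullet(U)$. ∎

## 4. Proof of Theorem B

For a product of arrangements, $\mathfrak X(P)$ is the tensor product of the complexes of the factors. For an empty arrangement it is the de Rham complex of an affine space. So it suffices to prove (1)–(3) for irreducible essential $\mathcal A$.

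Let $E$ be the Euler field. Then $L=SE\oplus L'$, where $L'=\{\theta:\theta(Q)=0\}$ is a Lie subalgebra. It has a homogeneous $S$-basis $\theta_2,\dots,\theta_n$ of degrees $a_i=d_i-1\geq1$. Thus $B=k[x_1,\dots,x_n,\theta_2,\dots,\theta_n]$ has $N=2n-1$ generators $\xi_j$, of positive degrees $w_j$, and
$$\sum_jw_j=n+\sum_{i\ge2}(d_i-1)=|\mathcal A|.$$
Put $e=\sum w_j\xi_j\hat\xi_j$. Then $P=B[E]$ and $\pi=\pi_B+\hat E\wedge e$. Let $K$ be the degree zero part of $\mathfrak X(B)$, with differential $d_B=[\pi_B,-]$. It is finite-dimensional because all $w_j>0$.

**Step 1: $B$ is unimodular.** We check that the Hamiltonian fields of the generators have zero divergence. This is clear for the $x_i$.

Write $[\theta_i,\theta_j]=\sum_s c_{ij}^s\theta_s$. The Hamiltonian field of $\theta_i$ has divergence $\operatorname{div}\theta_i+\sum_jc_{ij}^j$. By Saito's criterion,
$$E\wedge\theta_2\wedge\dots\wedge\theta_n=\lambda Q\,\partial_{x_1}\wedge\dots\wedge\partial_{x_n},\qquad\lambda\in k^\times.$$
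The Lie derivative along $\theta_i$ multiplies the left side by $\sum_jc_{ij}^j$, since $[\theta_i,E]=-a_i\theta_i$. It multiplies the right side by $-\operatorname{div}\theta_i$, since $\theta_i(Q)=0$. So the divergence vanishes.

**Step 2: a splitting of $K$.** Let $\Delta=\sum_j\partial^2/\partial\xi_j\partial\hat\xi_j$ be the divergence operator on $\mathfrak X(B)$. It satisfies $\Delta^2=0$ and the standard identity
$$[a,b]=(-1)^{p+1}\big(\Delta(a\wedge b)-\Delta a\wedge b-(-1)^pa\wedge\Delta b\big),\qquad a\in\mathfrak X^p(B).$$
Step 1 says that $\Delta\pi_B=0$. Hence
$$d_Bb=\pi_B\wedge\Delta b-\Delta(\pi_B\wedge b),\tag{1}$$
so $d_B$ anticommutes with $\Delta$. It also anticommutes with $e\wedge-$, because $[\pi_B,e]=0$. For $b\in K$ we have $[e,b]=0$, and therefore
$$\Delta(e\wedge b)+e\wedge\Delta b=|\mathcal A|\,b.$$
Put $K^\circ=K\cap\ker\Delta$. It follows that $e\wedge-$ is injective on $K^\circ$ and that, as complexes,
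$$K=K^\circ\oplus e\wedge K^\circ.\tag{2}$$

**Step 3: eliminating $E$.** On $\mathfrak X(P)$,
$$db=d_Bb+\hat E\wedge[e,b]-e\wedge\frac{\partial b}{\partial E}.$$
On the part of degree $j$, contraction with $dE$ is a null-homotopy for multiplication by $j$, as in [KS] and [KL1]. So only degree zero contributes.

The degree zero part is the direct sum of the subcomplex $K[E]$ and its shift $\hat E\wedge K[E]$. By (2), $K[E]$ is the total complex of the chain map
$$-e\wedge\partial/\partial E:\ K^\circ[E]\longrightarrow e\wedge K^\circ[E].$$
This map is surjective with kernel $K^\circ$. Consequently
$$HH^i(U)\cong H^i(K^\circ)\oplus H^{i-1}(K^\circ)\cong H^i(K).$$
This proves assertion (1), and gives $h_{\mathcal A}=(1+t)g$ with $g=\sum\dim H^i(K^\circ)t^i$.

**Step 4: the value $g(-1)$.** The polynomial $\kappa(t)=\sum\dim K^p\,t^p$ is the constant term of the Laurent series in $z$
$$\prod_{j=1}^N\frac{1+tz^{-w_j}}{1-z^{w_j}}.$$
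By (2), $g(-1)=\chi(K^\circ)=\kappa'(-1)$. We have $(1-z^{-w})/(1-z^w)=-z^{-w}$, and $N-1$ is even. So $\kappa'(-1)$ is the constant term of
$$z^{-|\mathcal A|}\sum_j\frac1{1-z^{w_j}}.$$
This is the number of $j$ such that $w_j$ divides $|\mathcal A|$, which proves assertion (3).

**Step 5: the top degree.** Contraction with $d\xi_1\wedge\dots\wedge d\xi_N$ identifies $K^p$ with the $(N-p)$-forms of degree $|\mathcal A|$. Up to signs, it turns $\Delta$ into the de Rham differential and $\pi_B\wedge-$ into contraction with $\pi_B$. By formula (1), the last differential of $K$ becomes $f\,df'\mapsto\pm\{f,f'\}$. So $H^N(K)=(B/\{B,B\})_{|\mathcal A|}$.

For $n=1$ this is $kx_1$. For $n\ge2$, let $\mathfrak m=(x_1,\dots,x_n)$ and consider the quotient
$$B\longrightarrow(S/\mathfrak m^{a_2})[\theta_2],\qquad\theta_j\mapsto0\quad(j\ge3).$$
All brackets of generators map to zero, because $\deg\theta_i(x_j)=a_i+1>a_2$ and $\deg c_{ij}^2=a_i+a_j-a_2\ge a_2$. So $\{B,B\}$ maps to zero. The target is nonzero in every nonnegative degree, which proves assertion (2). ∎

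## 5. Proof of Theorem C

We describe $H^2$ by contributions in codimension two, subject to conditions in codimension three. Matviichuk, Pym and Schedler [MPS] give a description of this shape for log symplectic manifolds with normal crossings.

Give $x_i,\hat\theta_i$ *weight* zero and $\theta_i,\hat x_i$ weight one. Equivalently, a $p$-vector has weight $q$ if it changes order by $q-p$. The differential preserves weight, so $\mathfrak X(P)=\bigoplus_{q\ge0}C_q$.

Each $C_q$ is a bounded complex of finite free $S$-modules with $C_q^0=\operatorname{Sym}^qL$. Its differentials are differential operators, so it defines a complex of sheaves on $V$. Near any point, this complex depends only on the hyperplanes through that point.

The complex $C_0$ is $\operatorname{Hom}_S(\Lambda^\bullet L,S)$, with cohomology $OS^\bullet$. We fix $q\ge1$ and prove that $H^2(C_q)\cong W_q(\mathcal A)$.

### Codimension at most one

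**Lemma 3.** *If $|\mathcal A|\le1$, then $C_q$ is contractible as a complex of sheaves.*

*Proof.* For the empty arrangement, $\pi$ identifies $\mathfrak X(P)$ with the de Rham complex of $P$. Weight becomes the eigenvalue of the Lie derivative along $\sum\theta_i\hat\theta_i$. Contraction with this field, divided by $q$, is a contracting homotopy.

For one hyperplane $x_1=0$, take $\theta_1=x_1\partial_{x_1}$ and $\theta_j=\partial_{x_j}$ for $j>1$. Now $\pi$ identifies the forms on $\operatorname{Spec}P$ with logarithmic poles along $x_1=0$ with the subcomplex $C'$ of polyvectors tangent to $x_1=0$. The same homotopy contracts $C'_q$.

The Hamiltonian field of $\theta_1$ is $x_1\hat x_1$. So the Lie derivative $\mathcal L$ along this field is null-homotopic on $C_q$, by contraction with $d\theta_1$. Since $(1+\mathcal L)(f\hat x_1)=x_1(\partial f/\partial x_1)\hat x_1$, the map $1+\mathcal L$ takes values in $C'_q$. Thus $1\simeq1+\mathcal L\simeq0$. All these maps are differential operators, so they sheafify. ∎

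By (F4) there is a spectral sequence
$$E_1^{i,j}=\bigoplus_{\operatorname{codim}\xi=i}H^j\big(H^i_\xi(C_q^\bullet)\big)\ \Longrightarrow\ H^{i+j}(C_q).$$
By Lemma 3, points lying on at most one hyperplane contribute nothing. In particular the columns $i=0,1$ vanish, and
$$H^2(C_q)=\ker\big(E_1^{2,0}\to E_1^{3,0}\big).\tag{3}$$
Only generic points of rank two flats contribute to $E_1^{2,0}$.

### Codimension two

Let $\xi$ be the generic point of a rank two flat $Y=\{x=y=0\}$, and put $m=|\mathcal A_Y|-2$. Let
$$I=H^2_{(x,y)}(k[x,y])=x^{-1}y^{-1}k[x^{-1},y^{-1}].$$
Taking the coefficient of $(xy)^{-1}$ in a product identifies $I_{-j-2}$ with the dual of $k[x,y]_j$. Thus $R_q(Y)$ is the subspace of $I_{-qm}$ annihilated by $\partial_xQ_Y$ and $\partial_yQ_Y$.

**Lemma 4.** *The summand of $E_1^{2,0}$ at $\xi$ is $R_q(Y)\,\theta_Y^q$ if $Y$ is multiple, and zero otherwise.*

*Proof.* Let $z_j$ be the remaining coordinates. Near $\xi$, a basis of $L$ consists of $\varepsilon=x\partial_x+y\partial_y$, $\theta=\theta_Y$, and the $p_j=\partial_{z_j}$. We seek the elements $c$ of order $q$ in $k(z)\otimes I[\varepsilon,\theta,p]$ that Poisson-commute with all coordinates.

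Commuting with $z_j$ and $p_j$ means that $c$ is independent of these variables. So $c=\sum_{i=0}^qc_i\theta^i\varepsilon^{q-i}$ with $c_i\in I$. Since $\{\varepsilon,\theta\}=m\theta$, commuting with $\varepsilon$ means $\deg c_i=-im$. If $m=0$, this forces $c=0$.

Commuting with $x$, $y$ and $\theta$ gives, for $0\le i<q$,
$$(i+1)(\partial_yQ_Y)c_{i+1}=-(q-i)xc_i,\qquad(i+1)(\partial_xQ_Y)c_{i+1}=(q-i)yc_i,$$
$$\theta(c_{i+1})=m(q-i)c_i.$$
For any $\gamma\in I$ we have $\theta(\gamma)=\partial_x(\gamma\,\partial_yQ_Y)-\partial_y(\gamma\,\partial_xQ_Y)$. Substituting the first two equations into the third yields
$$(i+1)m\,c_i=-\partial_x(xc_i)-\partial_y(yc_i)=(im-2)c_i.$$
So $(m+2)c_i=0$, and $c_i=0$ for all $i<q$. The equations for $i=q-1$ then say that $c_q\in R_q(Y)$. Conversely, the same formulas show that every element of $R_q(Y)\theta^q$ commutes with all coordinates. ∎

### Codimension three

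By (3), it remains to decide when $\sum_Y\beta_Y\theta_Y^q$ has zero Cousin boundary at every point $\zeta$ of codimension three.

Suppose $\zeta$ is not the generic point of a flat. If $\zeta\in Y$, the hyperplanes through $\zeta$ are exactly those of $\mathcal A_Y$. Then $\beta_Y\theta_Y^q$ extends over $\zeta$ as a local cohomology class supported on $Y$, so its boundary at $\zeta$ vanishes.

Suppose $\zeta$ is the generic point of a rank three flat $Z$. Near $\zeta$, the arrangement is the product of $\mathcal A_Z$ in $V/Z$ with an empty arrangement. The classes with $Y\supset Z$ come from the first factor. By faithfully flat base change we may assume $V=k^3$ and $Z=0$.

Let $\operatorname{Res}:H^3_0(S)\to k$ be the coefficient of $(xyz)^{-1}$. It depends only on the volume form $dx\wedge dy\wedge dz$. Because $\operatorname{Sym}^qL$ is free, a class $\gamma\in H^3_0(\operatorname{Sym}^qL)$ vanishes exactly when $\operatorname{Res}\omega(\gamma)=0$ for all homogeneous $\omega\in\operatorname{Hom}_S(\operatorname{Sym}^qL,S)$.

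Each $\omega$ commutes with the boundary. In coordinates adapted to $Y$, the boundary for $S$ is the projection
$$k(z)\otimes I\longrightarrow\big(k(z)/k[z]_{(z)}\big)\otimes I.$$
The class $\beta_Y\,\omega(\theta_Y^q)$ has degree $\deg\omega$. Its residue is zero unless $\deg\omega=-3$, in which case it equals $\beta_Y(\omega_Y)$. We obtain exactly the equations defining $W_q(\mathcal A)$. Therefore
$$H^2(C_q)\cong W_q(\mathcal A),$$
and this vanishes for $q\ge5$ by the table.

The argument also shows that each term $\beta_Y(\omega_Y)$ is an intrinsic residue. Up to a nonzero constant, it can be computed in any coordinates adapted to $Y$.

### Weight one

Put $\Theta=\operatorname{Der}S$, $\mathcal N=\Theta/L$ and $\overline{\mathcal N}=\bigoplus_HS/(\alpha_H)$. The map $\theta\mapsto(\theta(\alpha_H))_H$ embeds $\mathcal N$ in $\overline{\mathcal N}$. Let $G=G(\mathcal A)$ be its cokernel, graded so that tuples of linear forms have degree zero. It is supported in codimension at least two. In codimension two it is nonzero only at generic points of multiple flats.

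Both $\mathcal N$ and $\overline{\mathcal N}$ are Cohen–Macaulay of pure codimension one. Their Cousin complexes have the same first term $\mathcal T=\bigoplus_Hk(H)$. The long exact sequences of local cohomology give
$$H^{i-1}_\xi(\mathcal N)\hookrightarrow H^i_\xi(L)\quad(\operatorname{codim}\xi=i),\qquad G_\xi=\ker\big(H^1_\xi(\mathcal N)\to H^1_\xi(\overline{\mathcal N})\big)\quad(\operatorname{codim}\xi=2).$$
Also $G=\ker(\mathcal T/\mathcal N\to\mathcal T/\overline{\mathcal N})$. By (F4), localization therefore identifies $G$ with the Cousin cocycles in $\bigoplus_\xi H^2_\xi(L)$ that lie in $\bigoplus_\xi G_\xi$.

Let $G^Y$ be the module $G$ for the arrangement $\mathcal A_Y$ in the plane $V/Y$, with $Y$ multiple. Then $\dim G^Y_0=l_Y-3$, since only scalar matrices preserve three lines. This space embeds in the degree zero part of $I\varepsilon\oplus I\theta_Y$. That part is $I_{-m_Y}\theta_Y=R_1(Y)\theta_Y$, which has the same dimension. So the two spaces coincide.

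Hence $W_1(\mathcal A)$ consists of the $\gamma\in G$ whose localization at each multiple $Y$ lies in $G^Y_0\subset G^Y\otimes k(z)$. Such a $\gamma$ has degree zero, because the localization map is injective and homogeneous.

An element of $G_0$ is a tuple $(\alpha'_H\in V^*/k\alpha_H)$ modulo $\mathfrak{gl}(V)$, that is, a deformation $\alpha_H+\epsilon\alpha'_H$ with $\epsilon^2=0$. The condition at $Y$ says that the coefficient of each $z_j$ vanishes in $G^Y_{-1}$. Equivalently, there is a linear map $\varphi:Y\to V$ with $\alpha'_H|_Y=\alpha_H\circ\varphi$ for all $H\supset Y$. This says that the deformed hyperplanes all contain $(1-\epsilon\varphi)Y$. Thus $W_1(\mathcal A)\cong T^1(\mathcal A)$, and Theorem C follows. ∎

## 6. Solving the equations

Let $q\ge2$ and let $Y$ be multiple, with $(l_Y,q)\ne(3,2)$. Put $m=m_Y$, so that $(q-1)m\ge2$. Gorenstein duality identifies $\beta_Y\in R_q(Y)$ with an element $f_Y\in M_Y$ of degree $2-(q-2)m$. This degree is at most $\min(2,m)$, so $f_Y$ is simply a binary form.

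We will use the following observation. Choose $x,y$ to be equations of two members of $\mathcal A_Y$. Then $\theta_Y$ is a combination of $x\partial_x$ and $y\partial_y$ with coefficients of degree $m_Y$. Therefore:

$(*)$ If a subarrangement $\mathcal A'$ has at most two hyperplanes containing $Y$, then $\theta_Y\in(x,y)^{m_Y}\operatorname{Der}\mathcal A'$ near the generic point of $Y$.

**Lemma 5.** *With $q$ and $Y$ as above, suppose $H\in\mathcal A_Y$ contains another multiple flat $Y'$. Then some test form for $Y\cap Y'$ imposes exactly the condition $\alpha_H\mid f_Y$.*

*Proof.* Work in $V/(Y\cap Y')$, with $H=\{x=0\}$, $Y=\{x=y=0\}$ and $Y'=\{x=z=0\}$. Put $m'=m_{Y'}$. The form
$$\sigma_Y=\frac{y\,dx-x\,dy}{l_YQ_Y}$$
is logarithmic for $\mathcal A_Y$, has degree $-m$, and satisfies $\sigma_Y(\theta_Y)=1$. Define $\sigma_{Y'}$ in the same way, and take the test form
$$\omega=y^{(q-1)m-2}\,z^{m'-1}\,\sigma_Y^{\,q-1}\sigma_{Y'}.$$

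At a multiple flat $Y''\ne Y,Y'$, the series $\omega_{Y''}$ vanishes to order at least $qm_{Y''}$ by $(*)$. At $Y'$ it vanishes to order at least $(m'-1)+(q-1)m'=qm'-1$. These flats therefore contribute nothing.

At $Y$, the lowest term of $\omega_Y$ has degree $qm-2$. It is a nonzero multiple of $y^{(q-1)m-2}\lambda$, where $\lambda=(\partial_yQ_Y)/x$. In $M_Y$ we have $\lambda\ne0$ and $x\lambda=0$. By Gorenstein duality, $y^m\lambda$ spans the socle. So the equation is $f_Y(0,1)=0$. ∎

A *quadrangle* is a rank three subarrangement consisting, projectively, of the six lines joining four points in general position. These points are its *vertices*.

**Proposition 6.** *If every multiple flat of a free arrangement is a vertex of a quadrangle, then $W_2=W_3=W_4=0$. Hence $HH^2(U)\cong OS^2\oplus T^1(\mathcal A)$.*

*Proof.* If $(l_Y,q)\ne(3,2)$, Lemma 5 gives three pairwise nonproportional linear factors of $f_Y$. Since $\deg f_Y\le2$, we get $\beta_Y=0$.

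It remains to treat $q=2$ and $l_Y=3$. Write a quadrangle with vertex $Y$ as $Q_0=(x^2-y^2)(y^2-z^2)(z^2-x^2)$. Its derivation module has the basis $E,u,v$, where
$$u(x)=yz,\qquad v(x)=x(x^2-2y^2-2z^2),\qquad\text{and cyclically.}\tag{4}$$
Both $u$ and $v$ kill $Q_0$. The vertices are represented by the four points $\rho\in\{\pm1\}^3$ whose coordinates have product one.

Let $Y'$ be a vertex with $l_{Y'}=3$, represented by $\rho'$. Consider the image of $\theta_{Y'}$ in the fibre of this derivation module at $\rho'$. It is nonzero, because $\theta_{Y'}$ belongs to a local basis. Its $E$-component $\theta_{Y'}(Q_0)/6Q_0$ vanishes at $\rho'$, and so does its value as a tangent vector. As tangent vectors at $\rho'$, we have $u=E$ and $v=-3E$. The image is therefore a nonzero multiple of $3u+v$.

Let $u^*,v^*$ be the dual basis elements, of degrees $-1,-2$, and let $\rho$ represent $Y$. Take
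$$\omega=\tfrac13u^*v^*+(\rho_1x+\rho_2y+\rho_3z)(v^*)^2.$$
The constant term of $\omega_{Y'}$ is a nonzero multiple of $1+\rho\cdot\rho'$. This equals $4$ for $\rho'=\rho$ and $0$ otherwise. Flats that are not vertices contribute nothing by $(*)$. Flats of multiplicity at least four already have $\beta=0$. So $\beta_Y=0$. ∎

### Proof of Theorem D(1)

Every multiple flat contains a rank three flat $Z$ for which $\mathcal A_Z$ is monomial or of type $H_3$. For monomial arrangements, take $Z=\{x_i=x_j=x_s=0\}$.

For Coxeter arrangements, parabolic subgroups are conjugate to standard ones. Two adjacent nodes of a connected diagram with at least three nodes lie in a subdiagram of type $A_3$, $B_3$ or $H_3$. The first two are the monomial arrangements with $r=1,2$.

The equations for $W_q(\mathcal A)$ include those for $W_q(\mathcal A_Z)$. So it suffices to check the hypothesis of Proposition 6, and that $T^1=0$, for these rank three arrangements.

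*Monomial case.* The multiple points are the three coordinate points and the points $(1:\zeta:\eta)$ with $\zeta^r=\eta^r=1$. The coordinate points and any one of the others are the vertices of a quadrangle.

In a first-order deformation, we may fix the coordinate lines. Write the others as
$$x=\zeta(1+\epsilon a_\zeta)y,\qquad y=\zeta(1+\epsilon b_\zeta)z,\qquad x=\zeta(1+\epsilon c_\zeta)z.$$
Diagonal matrices let us assume $a_1=b_1=0$. The triple points give $a_\zeta+b_\eta=c_{\zeta\eta}$. So $a=b=c$ is a homomorphism from a finite group to $(k,+)$, and is zero.

*Type $H_3$.* The fifteen lines join six points $1,\dots,6$, no three collinear. The other multiple points are ten triple points, two on each line. Any four of the six points are the vertices of a quadrangle. A triple point is the intersection of the lines of a perfect matching $ab|cd|ef$, and it forms a quadrangle with $a,c,e$.

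Each edge of $K_6$ lies in three perfect matchings. So the five nonconcurrent matchings form a one-factorization of $K_6$. Up to relabelling this is unique:
$$12|34|56,\quad13|25|46,\quad14|26|35,\quad15|24|36,\quad16|23|45.$$
In a first-order deformation, normalize points $1,2,3$ to be the coordinate points and point $4$ to be $(1:1:1)$. The concurrences $13|24|56$ and $14|23|56$ force line $56$ to be $z=x+y$. So points $5,6$ are $(1:s:1+s)$ and $(1:t:1+t)$. The concurrences $15|26|34$ and $14|25|36$ give $st=1$ and $t=1+s$. Since $s^2+s-1$ has simple roots, the deformation is trivial.

Thus $HH^2(U)\cong OS^2$. By Theorem A, it is spanned by products of elements of $HH^1(U)$. ∎

### Proof of Theorem D(2)

Arrangements of chordal graphs are supersolvable, by a theorem of Stanley, and hence free [OT]. Their multiple flats are the triangles, so $W_1=0$. A rank three flat whose graph contains a triangle is of one of three types.

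* *A triangle and one further edge.* Choose $z$ to be the equation of that edge. Then $\omega(\theta_Y^q)$ is a polynomial of degree $q-3$, so there is no condition.
* *The graph $K_4$.* By Proposition 6, all four $\beta_Y$ vanish.
* *Two triangles $Y,Y'$ sharing an edge $H$.* The exponents are $1,2,2$. The logarithmic one-forms have a basis consisting of $\sigma_Y$, $\sigma_{Y'}$ and a form of degree zero. For $q=2$ there are no nonzero test forms. For $q=3$ they are the cubics in $\sigma_Y,\sigma_{Y'}$. The two cubes impose nothing, and the two mixed monomials impose $\alpha_H\mid f_Y$ and $\alpha_H\mid f_{Y'}$. For $q=4$, Lemma 5 forces $\beta_Y=\beta_{Y'}=0$.

So the conditions decouple. A triangle counted by $\tau_i$ contributes $1$, $\max(0,2-i)$ and $\max(0,1-i)$ in weights $2$, $3$ and $4$ respectively. ∎

### Proof of Theorem D(3)

The essentialized braid arrangement on four strands is the quadrangle, with exponents $1,2,3$. Here $B=k[x,y,z,u,v]$, with $u,v$ as in (4), of degrees $1,2$. Put $p=x^2+y^2+z^2$. From
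$$u(v(x))=-yz(5x^2+2y^2+2z^2),\qquad v(u(x))=-yz(4x^2+y^2+z^2)$$
we get $\{v,u\}=pu$.

Let $\mathfrak a=(xy,yz,zx)\subset S$ and $\mathfrak b=(\mathfrak a+\mathfrak m^3)B+puB$. We claim that $\{B,B\}=\mathfrak b$. The inclusion $\subset$ holds because all brackets of generators lie in the ideal $\mathfrak b$.

For the converse, we show by induction on $j$ that $(\mathfrak a+\mathfrak m^3)u^iv^j\subset\{B,B\}$ for all $i$. For $f\in S$,
$$\{fu^{i+1}v^j,x\}=(i+1)\,yzf\,u^iv^j+j\,v(x)f\,u^{i+1}v^{j-1}.$$
The last term is zero or lies in $\{B,B\}$ by induction. By symmetry, $\mathfrak a\,u^iv^j\subset\{B,B\}$. Next,
$$\{v,x^su^iv^j\}=\big(s\,x^{s-1}v(x)+i\,p\,x^s\big)u^iv^j.$$
For $s\ge1$ the coefficient is $(s+i)x^{s+2}$ modulo $\mathfrak a$. By symmetry, this completes the induction. Taking $s=0$ gives $pu^iv^j\in\{B,B\}$ for $i\ge1$, which proves the claim.

The space $(B/\mathfrak b)_6$ is the direct sum of three pieces:

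* $k[u,v]_6$, of dimension $4$;
* $\langle x,y,z\rangle\, k[u,v]_5$, of dimension $9$;
* $\langle x^2,y^2,z^2\rangle\, k[u,v]_4$ modulo $pu^4$ and $pu^2v$, of dimension $7$.

So $\dim HH^5(U)=20$. Theorems A and D(1) give dimensions $1,6,11$ in degrees $0,1,2$. Hence
$$g=1+5t+6t^2+g_3t^3+20t^4.$$
Theorem B gives $g(-1)=3+2=5$, so $g_3=17$. Multiplying by $1+t$ gives the stated series. ∎

## References

[CM] F. J. Calderón-Moreno, *Logarithmic differential operators and logarithmic de Rham complexes relative to a free divisor*, Ann. Sci. École Norm. Sup. 32 (1999).

[H] R. Hartshorne, *Residues and Duality*, Lecture Notes in Math. 20, Springer, 1966.

[K] M. Kontsevich, *Deformation quantization of Poisson manifolds*, Lett. Math. Phys. 66 (2003).

[KL1] F. Kordon, T. Lambre, *Lie–Rinehart and Hochschild cohomology for algebras of differential operators*, arXiv:2006.01218.

[KL2] F. Kordon, T. Lambre, *Center and Lie algebra of outer derivations for algebras of differential operators associated to hyperplane arrangements*, arXiv:2205.15105.

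[KP] B. Kosmeijer, H. Posthuma, *Hochschild cohomology of Lie–Rinehart algebras*, preprint.

[KS] F. Kordon, M. Suárez-Álvarez, *Hochschild cohomology of algebras of differential operators tangent to a central arrangement of lines*, arXiv:1807.10372.

[MPS] M. Matviichuk, B. Pym, T. Schedler, *A local Torelli theorem for log symplectic manifolds*, arXiv:2010.08692.

[OT] P. Orlik, H. Terao, *Arrangements of Hyperplanes*, Springer, 1992.

[R] G. Rinehart, *Differential forms on general commutative algebras*, Trans. Amer. Math. Soc. 108 (1963).

[WY] J. Wiens, S. Yuzvinsky, *De Rham cohomology of logarithmic forms on arrangements of hyperplanes*, Trans. Amer. Math. Soc. 349 (1997).
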